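\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of $C^0$-stability]{A short proof of $C^0$-stability for compact leaves with amenable fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston conjectured that his stability theorem for compact leaves with $H^1(L;\R)=0$ survives in class $C^0$ when $\pi_1(L)$ is amenable. Nariman and Yazdi proved a perturbative form of this statement: a transversely oriented codimension-one $C^{1,0}$ foliation of a compact connected manifold with such a leaf is topologically equivalent to all foliations near it in the Epstein $C^0$ topology. We give a short proof of their theorem. It treats one leaf at a time, and needs neither \'etale groupoids nor the deformation theory of Bonatti and Haefliger.
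\end{abstract}

\maketitle

\section{Introduction}

A codimension-one \emph{foliation} of an $n$-manifold $M$ is given by an atlas whose coordinate changes locally have the form $(\xi,t)\mapsto(\alpha(\xi,t),\gamma(t))$, where $\xi\in\R^{n-1}$ and $t\in\R$. It has \emph{class $C^{1,0}$} if these maps are $C^1$ in $\xi$ and continuous in $t$. The horizontal slices of the charts are the \emph{plaques}, and they piece together to form the \emph{leaves}. As usual in this subject, $\partial M$ is understood to be a union of leaves. We call two foliations of $M$ \emph{topologically equivalent} when some homeomorphism carries the leaves of one onto those of the other.

Reeb (\cite{Reeb}) showed that a transversely oriented codimension-one foliation of a compact connected manifold is a fibration as soon as one compact leaf $L$ has finite fundamental group. In class $C^1$, Thurston (\cite{Thurston}) weakened the hypothesis to $H^1(L;\R)=0$, and Langevin and Rosenberg (\cite{LR}) extended the conclusion to $C^1$-small perturbations. Thurston also showed that his theorem fails in class $C^0$, and proposed amenability of $\pi_1(L)$ as the missing hypothesis. He was right: germs of increasing homeomorphisms of the line form a left-orderable group by a theorem of Navas (see \cite{DNR}), and amenable left-orderable groups are locally indicable by a theorem of Witte Morris (\cite{Morris}). The corresponding result for perturbations is the main theorem of \cite{NY}.

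\begin{thm}[Nariman--Yazdi]\label{thm:main}
Suppose that $\F$ is a transversely oriented codimension-one $C^{1,0}$ foliation of a compact connected smooth manifold $M$, and that some compact leaf $L$ has amenable fundamental group and satisfies $H^1(L;\R)=0$. Then $\F$ has a neighborhood in the Epstein $C^0$ topology in which every $C^{1,0}$ foliation is topologically equivalent to $\F$.
\end{thm}

The proof in \cite{NY} turns a sequence $\F_k\to\F$ into a morphism defined on the \'etale fundamental groupoid of $\F$. It shows that this morphism is trivial by ordering a group of germs. It then recovers the foliations from the morphism by extending to class $C^{1,0}$ the injectivity half of the classification of deformations due to Bonatti and Haefliger (\cite{BH}). Our purpose is to show that no such classification is needed.

The argument runs as follows. We regard the sequence as one foliation of $M\times S$, where $S=\mathbb N\cup\{\infty\}$, and look only at the ordinary holonomy of the leaf $L\times\{\infty\}$. Nontrivial holonomy would make $\pi_1(L)$ act nontrivially on an ordered set, which Witte Morris' theorem forbids (Lemma~\ref{lem:germs}). So $L\times\{\infty\}$ has a product neighborhood, as in Reeb's local stability theorem (Proposition~\ref{prop:product}). Finitely many such neighborhoods cover $M\times\{\infty\}$. They follow one another around a circle, and an explicit interpolation between consecutive ones gives the equivalence.

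We quote three theorems, due to Witte Morris, Edwards--Kirby and Haefliger, and no result of \cite{NY}. The same three sources underlie the original proof, the last one through global stability. We also do without Epstein's second axiom, on which that proof relies: all we ask of a nearby foliation is that it have uniformly close charts. See Remark~\ref{rem:transverse}.

Several ideas are borrowed. The parameter space $S$, the group $\Gamma$ below, and the appeal to Witte Morris' theorem are those of \cite{NY}. Applying Reeb stability to the total space of a deformation is the method of del Hoyo and Fernandes (\cite{dHF}) for smooth one-parameter families. Comparing germs along an ultrafilter is a known device; see for example \cite{Mul}. The gluing in Proposition~\ref{prop:product} is Siebenmann's union lemma (\cite[\S6]{Sieb}), whose short proof we include.

\section{Left orders and germs}

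A group is \emph{left-orderable} if it carries a total order preserved by left multiplication. Amenability will enter only through the following result.

\begin{thm}[Witte Morris \cite{Morris}]\label{thm:WM}
Every nontrivial, finitely generated, amenable, left-orderable group has a homomorphism onto $\Z$.
\end{thm}

\begin{notation}
Let $S=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$, and put $o=(0,\infty)\in\R\times S$. Let $\Gamma$ be the group of germs at $o$ of local homeomorphisms of $\R\times S$ that fix $o$ and have the form $(t,k)\mapsto(\gamma_k(t),k)$, with every $\gamma_k$ increasing.
\end{notation}

The next lemma takes the place of \cite[Proposition 2.6]{NY}. We do not need to order $\Gamma$ itself.

\begin{lem}\label{lem:germs}
If $G$ is finitely generated and amenable and $\mathrm{Hom}(G,\R)=0$, then every homomorphism $\rho\colon G\to\Gamma$ is trivial.
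\end{lem}

\begin{proof}
Suppose that $\rho(g)\neq1$. Then a representative of $\rho(g)$ moves every term of some sequence $(t_j,k_j)\to o$. Let $X$ be the set of real sequences tending to $0$, modulo equality on a set belonging to a fixed nonprincipal ultrafilter. Termwise comparison along the ultrafilter is a total order on $X$. The rule
\[
\gamma\cdot(w_j)=\bigl(\gamma_{k_j}(w_j)\bigr),
\]
which makes sense for large $j$, is an order-preserving action of $\Gamma$ on $X$, and $\rho(g)$ moves $(t_j)$. So the image $Q$ of $G$ in the group of order-preserving bijections of $X$ is nontrivial.

Choose an auxiliary well-ordering of $X$, and declare $q\prec q'$ if $q(x)<q'(x)$ at the first $x$ where $q$ and $q'$ differ. This is a left-invariant total order on $Q$. By Theorem~\ref{thm:WM}, the quotient $Q$ of $G$ maps onto $\Z$, a contradiction.
\end{proof}

\section{Sequences of foliations near a compact leaf}

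\subsection{The Epstein topology}\label{sec:Epstein}

Let $\F$ and $L$ be as in Theorem~\ref{thm:main}. From now on a \emph{foliation chart} need only be a homeomorphism under which the foliation becomes the horizontal one. At boundary points, charts take values in $\R^{n-1}\times[0,\infty)$.

Fix finitely many foliation charts $\phi_i$ for $\F$, and compact cubes $K_i$ in their domains whose interiors cover $M$. Let $\mathcal N(\delta)$ be the set of foliations that have, for each $i$, a foliation chart defined near $K_i$ and differing from $\phi_i$ by at most $\delta$ on $K_i$. By the definition of the Epstein $C^0$ topology (\cite{Epstein}, \cite[\S3.3]{NY}), $\mathcal N(\delta)$ is a neighborhood of $\F$.

For the rest of this section $M$ is closed. We fix foliations $\F_k\in\mathcal N(1/k)$ for $k\in\mathbb N$, with corresponding charts $\phi_{i,k}$, and we set $\F_\infty=\F$ and $\phi_{i,\infty}=\phi_i$.

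\begin{definition}
A \emph{chart of $M\times S$} is an open embedding
\[
(\xi,F)\colon U\longrightarrow\R^{n-1}\times(\R\times S)
\]
of an open set $U\subset M\times S$ that preserves the $S$-coordinate, restricts on each slice $M\times\{k\}$ to a foliation chart for $\F_k$, and respects the transverse orientation when $k=\infty$. A \emph{transverse coordinate} is a map to $\R\times S$ that is locally the component $F$ of a chart.
\end{definition}

\begin{lem}\label{lem:charts}
Every point $z\in M\times\{\infty\}$ lies in a chart with $F(z)=o$. The group $\Gamma$ acts freely and transitively, by composition, on the germs at $z$ of transverse coordinates with $F(z)=o$.
\end{lem}

\begin{proof}
The map $(y,k)\mapsto(\phi_{i,k}(y),k)$ is a continuous injection of the compact space $K_i\times S$, hence an embedding. It is open on $\mathrm{Int}(K_i)\times S$. This is clear for finite $k$. For $k=\infty$, apply to $\phi_{i,k}\circ\phi_i^{-1}$ the following consequence of Brouwer's fixed point theorem: a continuous map that moves the points of a closed ball of radius $r$ by at most $r/2$ covers the concentric ball of radius $r/2$. After translating and possibly reflecting the last coordinate of $\R^n$, we obtain the required chart.

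Let $(\xi,F)$ and $(\xi',F')$ be two such charts. Shrink the first so that its domain lies in that of the second and its image is $D\times N$, with $D$ a ball. Then $F'$ is locally constant, hence constant, on each plaque $D\times\{\nu\}$. Thus $F'=\gamma\circ F$ for a unique continuous germ $\gamma$, which is invertible by symmetry. The maps $\gamma_k$ are therefore monotone on a fixed interval for large $k$. They converge to the increasing map $\gamma_\infty$, so they are eventually increasing, and $\gamma\in\Gamma$. Conversely, $(\xi,\gamma\circ F)$ is a chart near $z$ for any $\gamma\in\Gamma$.
\end{proof}

\subsection{Holonomy}

We identify $L$ with $L\times\{\infty\}\subset M\times S$.

\begin{lem}\label{lem:integral}
There is a transverse coordinate $F$, defined on a neighborhood of $L$ in $M\times S$, that equals $o$ on $L$.
\end{lem}

\begin{proof}
Consider the germs, at all points of $L$, of transverse coordinates taking the value $o$ at that point. If $F$ represents one of them, then $F=o$ on an open subset $V$ of $L$. By Lemma~\ref{lem:charts}, the germs over $V$ are exactly those of the maps $\gamma\circ F$, and they form a copy of $V\times\Gamma$. So, with the sheaf topology, the germs form a principal $\Gamma$-covering of $L$. Its monodromy $\pi_1(L)\to\Gamma$ is trivial by Lemma~\ref{lem:germs}, and hence it has a continuous section.

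Cover $L$ by finitely many compact sets, near each of which the section is represented by one transverse coordinate. Any two of these coordinates agree near the intersection of the corresponding compact sets. Restricted to small enough neighborhoods of those sets, they define $F$.
\end{proof}

\subsection{Product neighborhoods}

We use the deformation theorem of Edwards and Kirby in its usual extension form. Spaces of maps have the compact-open topology.

\begin{thm}[Edwards--Kirby {\cite[Theorem 5.1]{EK}}]\label{thm:EK}
Let $V$ be a manifold without boundary, and let $C\subset W\subset V$ with $C$ compact and $W$ open. To each embedding $u\colon W\to V$ sufficiently near the inclusion $\iota$ one can assign homeomorphisms $g^s(u)$ of $V$, depending continuously on $u$ and $s\in[0,1]$, such that
\[
g^0(u)=\id,\qquad g^1(u)|_C=u|_C,\qquad g^s(\iota)=\id .
\]
\end{thm}

(Edwards and Kirby give a compactly supported deformation $u_s$ from $u_0=u$ to an embedding $u_1$ that fixes $C$ pointwise. Then $g^s(u)$ is $u\circ u_s^{-1}$ on $u(W)$ and the identity elsewhere.)

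\begin{prop}\label{prop:product}
There are an open interval $J\ni0$, a neighborhood $S'$ of $\infty$ in $S$, and an open embedding
\[
E\colon L\times J\times S'\to M\times S,\qquad E(x,t,k)=(E_k(x,t),k),
\]
such that $E_\infty(x,0)=x$ and every $E_k(L\times\{t\})$ is a leaf of $\F_k$.
\end{prop}

\begin{proof}
Take $F$ from Lemma~\ref{lem:integral}. By a \emph{product} over an open set $V\subset L$ we mean an open embedding $E\colon V\times N\to M\times S$, for some open neighborhood $N$ of $o$, such that
\[
E(x,o)=x\quad\text{and}\quad F(E(x,\nu))=\nu .
\]
It is enough to find a product over $L$. Indeed, $E(L\times\{\nu\})$ is then an open part of a level set of $F$, so near each of its points it is a plaque. Being compact and connected, it is a leaf.

Inverting a chart $(\xi,F)$ gives a product near any point of $L$. Since $L$ is compact, it remains to show that products $E$ over $V\supset A$ and $E'$ over $V'\supset B$, with $A$ and $B$ compact, yield a product near $A\cup B$. We shrink $N$ whenever necessary.

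Choose a compact neighborhood $C$ of $A\cap B$ and an open set $W$ with $C\subset W\subset\overline W\subset V\cap V'$. For $\nu$ near $o$, the compact set $E(\overline W\times\{\nu\})$ lies in the image of $E'$. Thus
\[
E(x,\nu)=E'(u_\nu(x),\nu)\qquad(x\in W)
\]
for a continuous family of embeddings $u_\nu\colon W\to V'$, with $u_o$ the inclusion. Apply Theorem~\ref{thm:EK} in $V'$ and replace $E'(x,\nu)$ by $E'(g^1(u_\nu)(x),\nu)$. This is again a product over $V'$, and it agrees with $E$ on $C\times N$.

Now restrict $E$ and $E'$ to neighborhoods of $A$ and $B$ so small that their intersection lies in $C$. The two restrictions define a single local homeomorphism. It is injective on the compact set $(A\cup B)\times\{o\}$, and therefore on a neighborhood of that set. This is the desired product.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We recall the classical fact behind global stability.

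\begin{thm}[Haefliger \cite{Hae}; see {\cite[Theorem 6.1.1]{CC}}]\label{thm:Hae}
In a transversely oriented codimension-one foliation of a compact manifold, the union of the leaves homeomorphic to a given compact leaf is closed.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, then each $\mathcal N(1/k)$ contains a foliation $\F_k$ that is not equivalent to $\F$. We show that, on the contrary, $\F_k$ is equivalent to $\F$ for large $k$. In Steps 1--3 the manifold $M$ is closed.

\smallskip
\textit{Step 1: Local equivalences.}
Proposition~\ref{prop:product} applies to every leaf of $\F$ homeomorphic to $L$. Taking $k=\infty$, we see that the union of these leaves is open. By Theorem~\ref{thm:Hae} it is all of $M$. So every leaf is compact and has a product neighborhood. The leaf space is then a closed connected $1$-manifold, and $\F$ consists of the fibers of a bundle $p\colon M\to\R/\Z$.

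Passing to the maps $e_k=E_k\circ E_\infty^{-1}$, we can restate Proposition~\ref{prop:product} as follows. Every point of $\R/\Z$ lies in an open arc $I$, with $p^{-1}(I)\cong L\times I$, for which there is an open embedding
\[
p^{-1}(I)\times S'\to M\times S,\qquad (y,k)\mapsto(e_k(y),k),
\]
such that $e_\infty$ is the inclusion and $e_k$ maps each leaf of $\F$ onto a leaf of $\F_k$.

For an integer $m\geq3$, put $t_a=a/m$ for $a\in\Z/m$, and put $\epsilon=1/(3m)$. Choose $m$ so large that each arc $A_a=[t_a-\epsilon,\,t_{a+1}]$ lies in one of the arcs $I$. Denote that arc by $I_a$ and its embeddings by $e^a_k$.

\smallskip
\textit{Step 2: Interpolation.}
Fix $a$ and use the coordinates $p^{-1}(I_a)=L\times I_a$. For large $k$, the map $c_k=(e^a_k)^{-1}\circ e^{a-1}_k$ is defined on $L\times[t_a-\epsilon,t_a]$, and it converges uniformly to the inclusion. It takes leaves onto leaves, so
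\[
c_k(x,t)=(u_{k,t}(x),v_k(t)),\qquad u_{k,t}\in\Homeo(L).
\]
The function $v_k$ is continuous, injective and close to the identity, hence increasing. Write $u_k=u_{k,t_a}$. Using Theorem~\ref{thm:EK} with $C=W=V=L$, extend $c_k$ over $L\times A_a$ by
\[
c_k(x,\,t_a+s\epsilon)=\Bigl(g^{1-s}(u_k)(x),\ (1-s)\,v_k(t_a)+s\,(t_a+\epsilon)\Bigr),\qquad 0\leq s\leq1,
\]
and by the identity for $t\geq t_a+\epsilon$. The extended map is continuous and still converges uniformly to the inclusion. For large $k$ it is injective, because it maps each leaf homeomorphically onto a leaf and its second coordinate is strictly increasing in $t$.

Define $h_k=e^a_k\circ c_k$ on $p^{-1}(A_a)$. Over $A_{a-1}\cap A_a=[t_a-\epsilon,t_a]$, both definitions give $e^{a-1}_k$. We obtain continuous maps $h_k\colon M\to M$ that converge uniformly to the identity, are injective on each $p^{-1}(A_a)$, and take each leaf of $\F$ onto a leaf of $\F_k$.

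\smallskip
\textit{Step 3: The maps $h_k$ are homeomorphisms.}
Since $h_k\to\id$, for large $k$ the equality $h_k(y)=h_k(y')$ forces $p(y)$ and $p(y')$ to be within $\epsilon$ of each other. They then lie in a common arc $A_a$, so $y=y'$. By invariance of domain the compact set $h_k(M)$ is open, and so it equals $M$. Hence $h_k$ is a topological equivalence from $\F$ to $\F_k$.

\smallskip
\textit{Step 4: Manifolds with boundary.}
Double $M$ and all the foliations along $\partial M$. Extend the boundary charts by reflection, and reverse the transverse orientation of $\F$ on the second copy. The doubles satisfy the assumptions of the closed case. So for $k=\infty$ and for all large $k$, the double of $\F_k$ is a bundle over a circle with fiber $L$. The original $M$ is a compact connected union of fibers, has interior points, and is not the whole double. It is therefore the preimage of a closed arc. A bundle over an arc is trivial, so both $(M,\F)$ and $(M,\F_k)$ are homeomorphic to $L\times[0,1]$ with the product foliation.
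\end{proof}

\begin{remark}\label{rem:transverse}
The argument of \cite{NY} uses that foliations near $\F$ remain transverse to given transversals. Uniform closeness of charts alone does not imply this: a diffeomorphism supported in a tiny ball can turn a plaque through a right angle. We have not assumed it, so our proof covers the topology as defined in Section~\ref{sec:Epstein}, and a fortiori any finer one.

This generality is our only reason for quoting Theorem~\ref{thm:EK}. Suppose that $\F$ and all the $\F_k$ are transverse to one flow. In Proposition~\ref{prop:product} we may then simply let $E(x,t,k)$ be the point of the short orbit segment through $(x,k)$ at which $F=(t,k)$. With this choice the maps $u_{k,t}$ in Step 2 are the identity, and only the real coordinate has to be interpolated.
\end{remark}

\section{Questions}

Theorem~\ref{thm:EK} produces homeomorphisms, whereas the leaves of a $C^{1,0}$ foliation are $C^1$ manifolds. Our method does not decide the following.

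\begin{question}
For small $\delta$, must the leaves of every $C^{1,0}$ foliation in $\mathcal N(\delta)$ be diffeomorphic to $L$?
\end{question}

The proof is by contradiction and gives no value of $\delta$.

\begin{question}
Can an admissible $\delta$ be estimated from the charts $\phi_i$ and a presentation of $\pi_1(L)$?
\end{question}

\end{document}
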